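# A short proof of Ray's theorems on spectral rigidity in free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray proved that a finite union of cosets of finitely generated subgroups of a free group is spectrally rigid for Outer space if and only if one of the subgroups has finite index. He also proved that every coset of a nontrivial normal subgroup is strongly spectrally rigid. We give short elementary proofs of both theorems. A one-paragraph minimality argument replaces train tracks and laminations. One explicit family of graphs, valid in every rank, replaces the imported non-rigidity theorems. The formula for the translation length of a product replaces geodesic currents.

## 1. Introduction

Let $F$ be the free group of rank $N\ge 2$. Let $\mathrm{cv}_N$ be unprojectivized Outer space, the space of free, minimal, discrete isometric actions of $F$ on $\mathbb R$-trees, and let $\overline{\mathrm{cv}}_N$ be its closure. Write $\|g\|_T=\inf_{p\in T}d(p,gp)$. A point $T\in\mathrm{cv}_N$ is the universal cover of a finite marked metric graph whose vertices have valence at least three. For $g\neq1$, the number $\|g\|_T$ is the length of the cyclically reduced loop representing $g$ in that graph.

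A set $\Sigma\subseteq F$ is *spectrally rigid* if any two trees in $\mathrm{cv}_N$ whose length functions agree on $\Sigma$ are equal. It is *strongly spectrally rigid* if the same holds in $\overline{\mathrm{cv}}_N$.

The set $\Sigma$ has *property $\mathcal W$* if there are a basis $B$ of $F$, an element $a\in B$ and an integer $M\ge1$ such that no cyclically reduced $B$-word conjugate to an element of $\Sigma$ contains $a^{M}$ or $a^{-M}$.

We prove both theorems of [R2] in full.

**Theorem A (Ray).** *Let $H_1,\dots,H_k\le F$ be finitely generated, let $g_1,\dots,g_k\in F$, and put $\Sigma=\bigcup_i g_iH_i$. The following are equivalent.*

1. *Every $H_i$ has infinite index in $F$.*
2. *$\Sigma$ has property $\mathcal W$.*
3. *$\Sigma$ is not spectrally rigid.*

**Theorem B (Ray).** *If $H\lhd F$ is nontrivial and $g\in F$, then $gH$ is strongly spectrally rigid.*

### Previous work

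Smillie and Vogtmann [SV] proved that no finite set is spectrally rigid when $N\ge3$. Cohen, Lustig and Steiner [CLS] treated $N=2$. Kapovich [K] observed that the argument of [SV] applies to certain infinite sets. Ray [R1] used this observation and an adaptation of [CLS] to show that property $\mathcal W$ implies non-rigidity.

Ray's proof of (1)⇒(2) in [R2] takes a fully irreducible automorphism and a train track representative of it [BH]. It uses two results of Bestvina, Feighn and Handel [BFH]: leaves of the associated lamination are quasiperiodic, and no leaf is carried by a finitely generated subgroup of infinite index. It then changes basis using stability of quasi-geodesics. This work remains the reference given for non-rigidity of such subgroups in Cantrell's recent paper [Ca], and I know of no other proof of Theorem A.

Ray's proof of Theorem B uses geodesic currents and the continuity of the Kapovich–Lustig intersection form [KL]. Related rigidity theorems have since been proved in wider settings. Cantrell and Reyes [CR] treat co-amenable subgroups and homology classes in hyperbolic groups, using Manhattan curves. Wan, Xu and Yang [WXY] treat normal subgroups for actions with contracting elements. Their method also avoids currents, and rests on an extension lemma and a construction of simultaneously contracting elements.

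### What is new

The contribution of this paper is the proofs.

* **(1)⇒(2).** The difficulty is to find a primitive element with no nontrivial power conjugate into any $H_i$. Among elements of bases made of positive words, we take one that can be read from the fewest vertices of a fixed finite graph. The single substitution $b\mapsto aaba$ shows that it can be read from none (Section 2).
* **(2)⇒(3).** We make one change of basis and move one petal of a rose to the end of a new edge. This works for all $N\ge2$ at once (Section 3).
* **Theorem B and (3)⇒(1).** We compute $\|u\|_T$ directly as a limit of normalized lengths of elements of the coset (Section 4).

Several ideas are borrowed. The finite graphs in Section 2 are those of Stallings [St], and choosing a word of minimal rank is a familiar device in the theory of finite automata. The strategy of changing basis and then perturbing a marked graph comes from [SV] and [CLS]. The test words in Section 4 are shortened versions of Ray's.

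Sections 2 and 3 use only the definitions and the reduction of words. Section 4 also uses three standard facts, which are stated there.

## 2. Infinite index implies property $\mathcal W$

Suppose $F$ acts on the right on a set $\Omega$. For a basis $B$, the *Schreier graph* $S_B$ has vertex set $\Omega$ and an edge labelled $b$ from $v$ to $vb$, for each $v\in\Omega$ and $b\in B$. Every $B$-word labels exactly one path from each vertex.

Fix a basis $X$. An $X$-word is *positive* if it uses no inverse letters. A basis is *positive* if it consists of positive $X$-words. For example, $X$ is positive.

**Lemma 1.** *Suppose $F$ has no finite orbit on $\Omega$, and let $V\subseteq\Omega$ be finite. Then some element $a$ of a positive basis labels no path in $S_X$ with all its vertices in $V$.*

*Proof.* For a positive word $w$, let $D(w)\subseteq V$ be the set of vertices from which the path labelled $w$ has all its vertices in $V$. Among all elements of all positive bases, choose $a$ with $|D(a)|$ least. Put $D=D(a)$, and let $B$ be a positive basis containing $a$.

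Take any $b\in B\setminus\{a\}$; there is one because $N\ge2$. Replacing $b$ by $aaba$ gives another positive basis. Positive words multiply without cancellation, so
$$D(aaba)=\{v\in D:\ va\in D,\ \ va^2\in D(b),\ \ va^2b\in D\}.$$
By minimality, this subset of $D$ is all of $D$. Hence $Da\subseteq D$ and $Da^2b\subseteq D$. Since $D$ is finite, $Da=D$ and $Db=Da^2b=D$. Thus $D$ is invariant under every element of $B$, and so under $F$. There are no finite orbits, so $D=\varnothing$. ∎

**Proof of (1)⇒(2).** We have $g_iH_i=(g_iH_ig_i^{-1})g_i$, so after renaming the subgroups we may write $\Sigma=\bigcup_iH_ig_i$. Let
$$\Omega=\bigsqcup_{i=1}^k H_i\backslash F .$$
By (1), $F$ has no finite orbit on $\Omega$.

Fix a finite generating set for each $H_i$. For any basis $B$, consider the paths in $S_B$ that start at the vertex $H_i$ and spell the reduced $B$-words for $g_i$ and for the generators of $H_i$. Let $K_B$ be the union of these paths over all $i$. It is a finite graph with the following property.

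> $(*)$ The reduced $B$-word for any element of $H_i\cup H_ig_i$ labels a path in $K_B$.

Indeed, concatenating the chosen paths and their reverses gives a path in $K_B$ labelled by some word for that element. Reducing this word only deletes backtracks from the path.

Let $a$ be the element given by Lemma 1 when $V$ is the vertex set of $K_X$. We claim that $\langle a\rangle$ has no finite orbit on $\Omega$. Otherwise $H_ifa^n=H_if$ for some $i$, some $f\in F$ and some $n\ge2$, so $fa^nf^{-1}\in H_i$. The $X$-word $a^n$ is positive, hence cyclically reduced. The reduced $X$-word for $fa^nf^{-1}$ therefore contains a cyclic permutation of $a^n$, which contains $a$ because $n\ge2$. By $(*)$, the word $a$ labels a path in $K_X$. This contradicts the choice of $a$.

Now let $B$ be a basis containing $a$, and let $m$ be the number of vertices of $K_B$. By the claim, a path in $S_B$ labelled $a^{\pm m}$ visits $m+1$ distinct vertices, so it does not lie in $K_B$. By $(*)$, the reduced $B$-word for an element $\sigma\in\Sigma$ does not contain $a^{\pm m}$. Every cyclically reduced conjugate of $\sigma$ is a concatenation of two subwords of this word, so it does not contain $a^{\pm 2m}$. Thus property $\mathcal W$ holds with $M=2m$. ∎

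## 3. Property $\mathcal W$ implies non-rigidity

**Proof of (2)⇒(3).** Let $\Sigma\subseteq F$ be any set with property $\mathcal W$, witnessed by $B$, $a$ and $M$. Choose $b\in B\setminus\{a\}$, and let $C$ be the basis obtained by replacing $b$ with
$$c=a^Mb.$$
Let $w$ be a cyclically reduced $C$-word conjugate to some $\sigma\in\Sigma$.

**Claim.** *When $w$ is read cyclically, every $c$ is preceded by $a^{\pm1}$ and every $c^{-1}$ is followed by $a^{\pm1}$.*

If $w$ is a power of $a$, there is nothing to prove. Otherwise, after a cyclic permutation, write
$$w=x_1a^{n_1}\cdots x_ra^{n_r},\qquad x_j\in(C\setminus\{a\})^{\pm1},\quad n_j\in\mathbb Z,$$
with indices modulo $r$. Being cyclically reduced means that $n_j\ne0$ whenever $x_{j+1}=x_j^{-1}$.

Substitute $c=a^Mb$ and collect the powers of $a$ cyclically. This renames $c$ as $b$ and changes the exponent $n_j$ to
$$n_j'=n_j+M\cdot\mathbf 1[x_{j+1}=c]-M\cdot\mathbf 1[x_j=c^{-1}].$$
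If $x_{j+1}=x_j^{-1}$, the two indicators are equal, so $n_j'=n_j\neq0$. The resulting $B$-word is therefore cyclically reduced, and property $\mathcal W$ gives $|n_j'|<M$ for every $j$.

If exactly one of the conditions $x_{j+1}=c$ and $x_j=c^{-1}$ holds, then $n_j'=n_j\pm M$, which forces $n_j\ne0$. If both hold, then $n_j\ne0$ because $w$ is cyclically reduced. This proves the claim.

For $0<t<\frac12$, build a marked metric graph $\Gamma_t$ as follows. Take a rose with one petal of length $1$ for each element of $C\setminus\{c\}$. Attach an edge $e$ of length $t$ at its vertex, and attach a loop $\ell$ of length $1-2t$ at the other end of $e$. Represent $c$ by the path $e\ell\bar e$. Both vertices have valence at least three, so $\Gamma_t$ defines a tree $T_t\in\mathrm{cv}_N$.

Each letter of $C$ is represented by a reduced path of length $1$. When these paths are concatenated around a cyclically reduced word, backtracking occurs only where $c$ is followed by $c$, or $c^{-1}$ by $c^{-1}$. By the claim, this never happens in $w$. Hence
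$$\|\sigma\|_{T_t}=|w|_C\qquad\text{for all }t,$$
where $|w|_C$ is the number of letters of $w$. So the length functions of the trees $T_t$ all agree on $\Sigma$. These trees are pairwise distinct, since $\|c\|_{T_t}=1-2t$. ∎

## 4. Cosets of normal subgroups

We use the following standard facts. For (F2) and (F3), see [CM] and [Ch, Chapter 3]. For arc stabilizers, see also [CL].

* **(F1)** Two non-commuting elements of $F$ freely generate a free group of rank two. The centralizer of a nontrivial element of $F$ is cyclic.
* **(F2)** A tree in $\overline{\mathrm{cv}}_N$ is determined by its length function. The pointwise stabilizer of a nondegenerate arc in such a tree is cyclic, possibly trivial.
* **(F3)** For an isometry $g$ of an $\mathbb R$-tree, the set $A_g=\{p: d(p,gp)=\|g\|\}$ is a nonempty closed subtree. It is the fixed set of $g$ if $\|g\|=0$. Otherwise it is a line along which $g$ translates by $\|g\|$. If $A_g\cap A_h=\varnothing$, then
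$$\|gh\|=\|g\|+\|h\|+2\,d(A_g,A_h).$$

**Lemma 2.** *Let $u,x,y\in F$, and suppose that neither $x$ nor $y$ commutes with $u$. Then for every $T\in\overline{\mathrm{cv}}_N$,*
$$\|u\|_T=\lim_{n\to\infty}\frac{\|x\,u^nyu^{-n}\|_T}{2n}.$$

*Proof.* If $u$ fixes a point $p$, the numerator is at most $d(p,xp)+d(p,yp)$, and both sides are zero. So assume $\|u\|>0$, and let $L$ be the line $A_u$.

We first show that $A_x\cap L$ is bounded. If not, it contains a ray. Far enough along this ray, both $x$ and $u$ act by translations, where $x$ may translate by zero. The commutators $xux^{-1}u^{-1}$ and $xu^2x^{-1}u^{-2}$ then fix a common subray pointwise, so they commute by (F2). But their products in the two orders are different reduced words in $x$ and $u$. This contradicts (F1).

Let $I$ be the nearest-point projection of $A_x$ to $L$. It equals $A_x\cap L$ if that set is nonempty, and is a single point otherwise. So $I$ is bounded. Likewise, the projection $J$ of $A_y$ to $L$ is bounded.

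Projection to $L$ commutes with $u$ and does not increase distances. Together with the triangle inequality, this gives, for a fixed point $p\in L$,
$$d(I,u^nJ)\ \le\ d(A_x,u^nA_y)\ \le\ d(A_x,p)+n\|u\|+d(p,A_y).$$
Both outer terms are $n\|u\|+O(1)$. In particular, $A_x$ is disjoint from $u^nA_y=A_{u^nyu^{-n}}$ for large $n$. Then (F3) gives
$$\|x\,u^nyu^{-n}\|=\|x\|+\|y\|+2\,d(A_x,u^nA_y)=2n\|u\|+O(1).\qquad∎$$

**Proof of Theorem B.** The group $H$ is not abelian. Indeed, take $1\ne h\in H$ and $s\in F$ not commuting with $h$. By (F1), the elements $h$ and $shs^{-1}$ of $H$ do not commute.

Let $1\ne u\in F$, and let $Z$ be its centralizer. Since $Z$ is cyclic, there is some $y\in H\setminus Z$. At least one of $g$ and $gy$ lies outside $Z$; call it $x$. Since $H$ is normal, $x\,u^nyu^{-n}\in gH$ for all $n$.

By Lemma 2, two trees in $\overline{\mathrm{cv}}_N$ whose length functions agree on $gH$ give the same length to $u$. As $u$ was arbitrary, the trees are equal by (F2). ∎

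**Proof of (3)⇒(1).** Suppose some $H_i$ has finite index. The kernel $H$ of the action of $F$ on $H_i\backslash F$ is a normal subgroup of finite index contained in $H_i$. In particular, $H$ is nontrivial. Then $\Sigma$ contains $g_iH$, so $\Sigma$ is spectrally rigid by Theorem B. This completes the proof of Theorem A. ∎

## 5. Two remarks

**Products of cosets.** The same proof shows that a finite union of sets of the form $f_0H_1f_1\cdots H_sf_s$ is not spectrally rigid, where $f_j\in F$ and each $H_j$ is finitely generated of infinite index. Apply Section 2 to all the subgroups involved, with every $g_i=1$. It gives a basis $B$ and $a\in B$ such that the powers of $a$ in the reduced words of these subgroups are bounded. They are also bounded in the finitely many $f_j$. The reduced word for a product consists of one subword, possibly empty, from each factor. So property $\mathcal W$ holds, and Section 3 applies.

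**Volume one.** For $N\ge3$, the graphs of [SV] have volume one. The claim in Section 3 also gives non-rigidity under this normalization. Choose $z\in C\setminus\{a,c\}$, and start from the rose on $C$ with petals of length $1$. Form one graph by identifying the initial halves of the loops $c$ and $z$. Form another by doing the same with $c$ and $z^{-1}$.

By the claim, neither $z^{\pm1}c$ nor its inverse occurs cyclically in $w$. So $\sigma$ has length $|w|_C$ in both graphs. The marked graphs are distinct, because $z^{-1}c$ has length $1$ in the first and length $2$ in the second. Both have volume $N-\frac12$, so a common rescaling gives volume one. Neither graph has a separating edge.
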